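\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\be}{\boldsymbol{\varepsilon}}
\newcommand{\td}{\widetilde{\boldsymbol{d}}}
\newcommand{\Id}{\mathbf{I}}

\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Diagonals of self-adjoint operators]{Diagonals of self-adjoint operators:\\ a short proof of the Bownik--Jasper theorem}
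\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bownik and Jasper described the diagonals of a self-adjoint operator whose essential spectrum has at least two points, up to the multiplicities of the two extreme points as eigenvalues. We give a short proof of their theorem which uses only the spectral theorem and basic properties of the trace. The necessary conditions come from summing the gap in Jensen's inequality over an orthonormal basis. For sufficiency, we enlarge the prescribed diagonal by pairs of terms placed symmetrically about the two extreme points. This splits the problem into three independent elementary ones, and the pairs are then removed by plane rotations.
\end{abstract}

\maketitle

\section{Introduction}

The relation between the spectrum of a self-adjoint operator and its diagonals goes back to Schur \cite{schur} and Horn \cite{horn}, who showed that for matrices it is given by majorization. In infinite dimensions the question reads as follows.

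\begin{problem}\label{DT}
Let $T$ be a bounded self-adjoint operator on a separable Hilbert space. Which sequences have the form $(\langle Te_i,e_i\rangle)_{i\in\N}$ for an orthonormal basis $(e_i)_{i\in\N}$?
\end{problem}

Neumann \cite{neu} found the $\ell^\infty$-closure of this set of sequences. Kadison \cite{k1,k2} solved Problem \ref{DT} for projections, where an integrality condition appears. Positive compact operators were studied by Arveson and Kadison \cite{ak}, Kaftal and Weiss \cite{kw}, and Loreaux and Weiss \cite{lw}. Operators with finite spectrum were treated by Jasper \cite{jj} and by Bownik and Jasper \cite{npt}. M\"uller and Tomilov \cite{mt} showed that a sequence in the interior of the essential numerical range is a diagonal if its distances to the boundary are not summable. Loreaux and Weiss \cite{lw3} proved a converse for a large class of operators.

Bownik and Jasper \cite{bj1,bj2} then solved Problem \ref{DT} for all self-adjoint operators, up to the multiplicities of the eigenvalues at the extreme points of the essential spectrum. The recent preprints \cite{bj3,zhao} build on their work and address the effect of these multiplicities. Our purpose is to give a short, self-contained proof of the main theorem of \cite{bj2}. Its statement requires two definitions from that paper. We write $t_+=\max(t,0)$.

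\begin{defn}\label{fdef}
The \emph{majorization function} of a real sequence $\bd=(d_i)$ is
\[
f_{\bd}(\alpha)=
\begin{cases}
\sum_i(\alpha-d_i)_+ & \alpha\le 0,\\[2pt]
(1-\alpha)\sum_{0\le d_i<\alpha}d_i+\alpha\sum_{\alpha\le d_i\le 1}(1-d_i) & 0<\alpha<1,\\[2pt]
\sum_i(d_i-\alpha)_+ & \alpha\ge 1.
\end{cases}
\]
\end{defn}

\begin{defn}
Fix a projection $P$ of infinite rank and infinite nullity. Operators $T$ and $T'$ are \emph{unitarily equivalent modulo $\{0,1\}$} when $T\oplus P\cong T'\oplus P$.
\end{defn}

A number is an \emph{accumulation point} of a sequence if each of its neighborhoods contains infinitely many terms, counted with repetition.

\begin{thm}[{\cite[Theorem 1.4]{bj2}}]\label{main}
Let $T$ be self-adjoint with $\{0,1\}\subset\sigma_{ess}(T)\subset[0,1]$, and let $\bl=(\lambda_j)$ list its eigenvalues, if any, with multiplicity. For a real sequence $\bd=(d_i)_{i\in\N}$ put
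\[
\delta^L=\liminf_{\beta\nearrow0}\,(f_{\bl}(\beta)-f_{\bd}(\beta)),
\qquad
\delta^U=\liminf_{\beta\searrow1}\,(f_{\bl}(\beta)-f_{\bd}(\beta)).
\]
The sequence $\bd$ is a diagonal of some $T'$ which is unitarily equivalent to $T$ modulo $\{0,1\}$ and has $0,1\in\sigma_{ess}(T')$ if and only if
\begin{equation}\label{m1}
f_{\bd}(\alpha)\le f_{\bl}(\alpha)\qquad\text{for all }\alpha\in\R\setminus[0,1]
\end{equation}
and one of the following holds:
\begin{enumerate}[(i)]
\item $\delta^L=\delta^U=\infty$;
\item $\delta^L<\infty$, $\delta^U=\infty$, and $\sum_{d_i>0}d_i=\infty$;
\item $\delta^U<\infty$, $\delta^L=\infty$, and $\sum_{d_i<1}(1-d_i)=\infty$;
\item $\delta^L+\delta^U<\infty$ and $f_{\bd}(1/2)=\infty$;
\item $\delta^L+\delta^U$, $f_{\bl}(1/2)$, and $f_{\bd}(1/2)$ are finite, $T$ is diagonalizable, $\bd$ accumulates at both $0$ and $1$, and some $\delta_0\in[0,\delta^L]$ and $\delta_1\in[0,\delta^U]$ satisfy
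\begin{gather}
\label{m2} f_{\bl}(\alpha)\le f_{\bd}(\alpha)+(1-\alpha)\delta_0+\alpha\delta_1\qquad\text{for all }\alpha\in(0,1),\\
\label{m3} f_{\bl}'(\alpha)-f_{\bd}'(\alpha)\equiv\delta_1-\delta_0\mod 1\qquad\text{for some }\alpha\in(0,1),\\
\label{m4} \sum_{\lambda_j<0}|\lambda_j|<\infty\implies\delta^L-\delta_0\le\delta^U-\delta_1,\\
\label{m5} \sum_{\lambda_j>1}(\lambda_j-1)<\infty\implies\delta^U-\delta_1\le\delta^L-\delta_0.
\end{gather}
\end{enumerate}
\end{thm}

\begin{remark}
We have written out two provisos which are left implicit in \cite[Theorem 1.4]{bj2}. The statement is false without either of them.

The first is $0,1\in\sigma_{ess}(T')$. The zero operator is unitarily equivalent to $T=P$ modulo $\{0,1\}$, but its diagonal satisfies none of (i)--(v).

The second is that $T$ is diagonalizable in (v). Let $T$ be multiplication by $t$ on $L^2[0,1]$, so that $\bl$ is empty. Then $\bd=(0,1,0,1,\ldots)$ satisfies \eqref{m1} and the rest of (v). However, a positive contraction with this diagonal is a projection, and $T\oplus P$ is not a projection. In \cite{bj2} diagonalizability is shown to be necessary in Theorem 4.1, and it is used in the proof of sufficiency.
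\end{remark}

The original proof of Theorem \ref{main} occupies Sections 3--9 of \cite{bj2}. It also relies on the main results of \cite{bj1} and on the theorems of Kadison, Kaftal--Weiss, and M\"uller--Tomilov. We assume none of these results. We do not need the comparison of Riemann and Lebesgue majorization or the theory of decoupling, and vanishing excesses require no separate treatment.

Three observations account for the saving. First, all the necessary conditions are properties of one function $U\ge0$, the sum over the basis of the gaps in Jensen's inequality for $(t-\alpha)_+$. In particular, one can take $\delta_0=U(0)$ and $\delta_1=U(1)$. Second, \eqref{m3} says that $U$ has integer slopes, and this allows the diagonal terms to be produced one at a time, in any order. Third, a pair of diagonal terms $p-\eps$, $p+\eps$ can always be deleted when the other terms accumulate at $p$. Adding such pairs at $0$ and $1$ reduces (v) to the case $\delta_0=\delta_1=0$, in which the parts of $T$ below $0$, between $0$ and $1$, and above $1$ do not interact.

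Several ingredients are borrowed. Rotating two adjacent eigenvectors, as in Lemma \ref{greedy}, is the familiar inductive step in Horn's theorem, see Chan and Li \cite{cl}. Recording such steps by a piecewise linear function recalls the potential method of Chacon and Walsh \cite{cw}. Lemma \ref{kad} and Theorem \ref{kwthm} are due to Kadison and to Kaftal and Weiss, respectively. Theorem \ref{nb} is a special case of the theorem of M\"uller and Tomilov, proved by their method. Theorem \ref{pairs} is a diagonal-to-diagonal result of the kind obtained in \cite{bj1}, and infinite chains of rotations were used in \cite{bj1,bjs,kw}. Auxiliary terms which are later cancelled against an exterior excess appear in \cite[Lemma 7.1]{bj2}. The new point is that such terms can be chosen in symmetric pairs, for which the cancellation is elementary.

Section \ref{S2} contains preliminaries, and necessity is proved in Section \ref{S3}. Sections \ref{S4}--\ref{S6} supply the constructions which are combined in Section \ref{S7} to prove sufficiency. In Section \ref{S8} the same tools give the characterization for compact operators from \cite{bj1}. The refinements for a fixed operator in \cite[Sections 9--12]{bj2} are not considered here.

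\section{Preliminaries}\label{S2}

In this section we fix notation and record two elementary lemmas. Hilbert spaces are separable, real or complex, and operators are bounded. Sequences may be finite or empty unless they are indexed by $\N$. The order of their terms is irrelevant, and $\oplus$ denotes concatenation.

Given a self-adjoint operator $A$, we call $\langle Ax,x\rangle$ the \emph{value} of a unit vector $x$. An orthonormal system $(e_i)$ \emph{realizes} $\bd$ if $e_i$ has value $d_i$ for each $i$. If $A\ge0$, then a vector of value $0$ lies in $\ker A$. A \emph{piecewise linear} function on an open interval is continuous and has finitely many knots in each compact subinterval.

\subsection{The majorization function}
For $\alpha\in(0,1)$ and $t\in\R$ let
\begin{equation}\label{gh}
g_\alpha(t)=(1-\alpha)t_+-(t-\alpha)_++\alpha(t-1)_+,
\qquad
h_\alpha(t)=\mathbf 1_{(\alpha,\infty)}(t)-t_++(t-1)_+.
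\end{equation}
Both functions vanish outside $[0,1]$. On $[0,\alpha]$ they equal $(1-\alpha)t$ and $-t$, and on $(\alpha,1]$ they equal $\alpha(1-t)$ and $1-t$. Hence $f_{\bd}(\alpha)=\sum_i g_\alpha(d_i)$, and
\begin{equation}\label{gb}
\min(\alpha,1-\alpha)\min(t,1-t)\le g_\alpha(t)\le\min(t,1-t)=2g_{1/2}(t)\qquad\text{for }t\in[0,1].
\end{equation}
Thus $f_{\bd}(1/2)<\infty$ is the \emph{Blaschke condition} $\sum_{0<d_i<1}\min(d_i,1-d_i)<\infty$.

\begin{lem}\label{flem}
Suppose that $f_{\bd}(1/2)<\infty$.
\begin{enumerate}[(a)]
\item On $(0,1)$ the function $f_{\bd}$ is finite and piecewise linear, and it tends to $0$ at both endpoints. If $\alpha$ is not a term of $\bd$, then $f_{\bd}'(\alpha)=\sum_i h_\alpha(d_i)$, and this series converges absolutely. The slope drops by $\#\{i:d_i=\alpha\}$ at each $\alpha$.
\item If $\bd$ is infinite and $f_{\bd}$ is finite outside $[0,1]$, then $\bd$ accumulates at $0$ or at $1$. It accumulates at $0$ if $\sum_{d_i<1}(1-d_i)=\infty$, and at $1$ if $\sum_{d_i>0}d_i=\infty$.
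\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{gb}, each compact subinterval of $(0,1)$ contains finitely many terms. The two sums in Definition \ref{fdef} are therefore finite, and locally constant away from the terms. This gives the assertions about the slope. Continuity and the limits follow from \eqref{gb} by dominated convergence.

In (b), every neighborhood of $\{0,1\}$ contains all but finitely many terms. If $0$ is not an accumulation point, then only finitely many terms are below $1/2$, and the Blaschke condition gives $\sum_{d_i<1}(1-d_i)<\infty$. The point $1$ is treated in the same way.
\end{proof}

\subsection{Kadison's integer}
The next lemma is from \cite{k2}. We include the index argument, compare \cite{a,kl}.

\begin{lem}\label{kad}
Let $E$ and $Q$ be projections, with $Q$ diagonal in an orthonormal basis $(e_i)$. If $\sum_i\langle(E-Q)e_i,e_i\rangle$ converges absolutely, then its sum is an integer.
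\end{lem}

\begin{proof}
Separating the indices with $Qe_i=0$ from those with $Qe_i=e_i$, we see that the sum is $a-b$, where
\[
a=\tr(Q^\perp EQ^\perp)=\tr(EQ^\perp E)<\infty,\qquad b=\tr(QE^\perp Q)<\infty.
\]
Let $X:\ran E\to\ran Q$ be the restriction of $Q$. Then $a=\tr(\Id-X^*X)$ and $b=\tr(\Id-XX^*)$. By the polar decomposition, $X^*X$ and $XX^*$ are unitarily equivalent on the complements of their kernels. Hence $a-b=\dim\ker X-\dim\ker X^*$.
\end{proof}

\section{Necessity proof of Theorem \ref{main}}\label{S3}

In this section we derive the necessary conditions from Jensen's inequality. Let $T$ be any self-adjoint operator with diagonal $\bd$ in an orthonormal basis $(e_i)$. For a locally bounded Borel function $\varphi$ put
\[
\Delta_i(\varphi)=\langle\varphi(T)e_i,e_i\rangle-\varphi(d_i).
\]
The functional $\Delta_i$ is linear and vanishes on affine functions. By Jensen's inequality it is nonnegative on convex functions. Define
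\[
J_i(\alpha)=\Delta_i\big((t-\alpha)_+\big)=\Delta_i\big((\alpha-t)_+\big)\ge0,
\qquad
U(\alpha)=\sum_iJ_i(\alpha)\in[0,\infty].
\]

\begin{lem}\label{jensen}
The function $U$ is lower semicontinuous. For $\alpha\in\R$,
\begin{equation}\label{j1}
\tr(T-\alpha\Id)_+=\sum_i(d_i-\alpha)_++U(\alpha),
\qquad
\tr(\alpha\Id-T)_+=\sum_i(\alpha-d_i)_++U(\alpha),
\end{equation}
and for $\alpha\in(0,1)$,
\begin{equation}\label{j2}
\tr g_\alpha(T)+U(\alpha)=f_{\bd}(\alpha)+(1-\alpha)U(0)+\alpha U(1).
\end{equation}
\end{lem}

\begin{proof}
Each $J_i$ is continuous and nonnegative, so $U$ is lower semicontinuous. Summing the definition of $J_i$ gives \eqref{j1}. Applying $\Delta_i$ to the formula \eqref{gh} for $g_\alpha$ gives
\[
\langle g_\alpha(T)e_i,e_i\rangle+J_i(\alpha)=g_\alpha(d_i)+(1-\alpha)J_i(0)+\alpha J_i(1).
\]
All terms are nonnegative, so we may sum over $i$ to obtain \eqref{j2}.
\end{proof}

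\begin{proof}[Proof of necessity in Theorem \ref{main}]
Neither $f_{\bl}$ nor diagonalizability changes when $T$ is replaced by $T'$, so we may assume that $\bd$ is a diagonal of $T$. Outside $[0,1]$ the spectrum of $T$ consists of isolated eigenvalues of finite multiplicity. Hence \eqref{j1} gives
\begin{equation}\label{j3}
f_{\bl}(\alpha)=f_{\bd}(\alpha)+U(\alpha)\qquad\text{for }\alpha\le0\text{ and for }\alpha\ge1,
\end{equation}
and $f_{\bl}$ is finite outside $[0,1]$. This proves \eqref{m1}. By lower semicontinuity,
\[
\delta_0:=U(0)\le\delta^L,\qquad\delta_1:=U(1)\le\delta^U.
\]
Since $0,1\in\sigma_{ess}(T)$, both $T_+$ and $(\Id-T)_+$ have infinite trace. So \eqref{j1} at $\alpha=0$ and $\alpha=1$ yields
\begin{equation}\label{j4}
\delta^L<\infty\implies\sum_{d_i>0}d_i=\infty,
\qquad
\delta^U<\infty\implies\sum_{d_i<1}(1-d_i)=\infty.
\end{equation}
Thus one of (i)--(iv) holds unless $\delta^L$, $\delta^U$, and $f_{\bd}(1/2)$ are all finite. We now assume that they are finite and prove (v).

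By \eqref{j4} and Lemma \ref{flem}(b), $\bd$ accumulates at $0$ and at $1$. By \eqref{j2}, $g_\alpha(T)$ is trace class. As $g_\alpha>0$ on $(0,1)$, it follows that $\sigma_{ess}(T)=\{0,1\}$. Therefore $T$ is diagonalizable and $f_{\bl}(\alpha)=\tr g_\alpha(T)<\infty$. Now \eqref{m2} follows from \eqref{j2}.

If $f_{\bl}(0)=\sum_{\lambda_j<0}|\lambda_j|$ is finite, then monotone convergence and \eqref{j3} give
\[
\delta^L=f_{\bl}(0)-f_{\bd}(0)=\delta_0.
\]
This implies \eqref{m4}. The same argument at $1$ gives \eqref{m5}.

Finally, take $\alpha\in(0,1)$ which is a term of neither $\bl$ nor $\bd$. Let $E=\mathbf 1_{(\alpha,\infty)}(T)$, and let $Q$ project onto the closed span of $\{e_i:d_i>\alpha\}$. By \eqref{gh},
\[
\langle(E-Q)e_i,e_i\rangle=\Delta_i(\mathbf 1_{(\alpha,\infty)})
=\langle h_\alpha(T)e_i,e_i\rangle-h_\alpha(d_i)+J_i(0)-J_i(1).
\]
By Lemma \ref{flem}(a), $h_\alpha(T)$ is trace class with trace $f_{\bl}'(\alpha)$, and each of the four terms on the right is absolutely summable. The total is $f_{\bl}'(\alpha)-f_{\bd}'(\alpha)+\delta_0-\delta_1$, which is an integer by Lemma \ref{kad}. This is \eqref{m3}.
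\end{proof}

\section{Sufficiency of exterior and interior majorization}\label{S4}

In this section we construct diagonals of operators whose spectrum lies on one side of $0$, or between $0$ and $1$. One induction serves both situations.

\begin{lem}\label{greedy}
Let $A\ge0$ be diagonalizable with eigenvalue list $\bl$ and infinite-dimensional kernel. Let $\bd=(d_1,d_2,\ldots)$ be a sequence of positive numbers.
\begin{enumerate}[(a)]
\item Suppose that $A$ is compact and $\sum_i(d_i-\alpha)_+\le\sum_j(\lambda_j-\alpha)_+$ for all $\alpha>0$. Then some orthonormal system realizes $\bd$.
\item Suppose that $A\le\Id$, $\dim\ker(A-\Id)=\infty$, and all $d_i<1$. Suppose also that on $(0,1)$ we have $f_{\bl}\le f_{\bd}<\infty$ and $f_{\bd}-f_{\bl}$ has integer slopes. Then $\bd$ is realized by an orthonormal system whose orthogonal complement is spanned by eigenvectors of $A$ with eigenvalues $0$ and $1$.
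\end{enumerate}
\end{lem}

\begin{proof}
In (a) let $\Omega=(0,\infty)$ and $\varphi_\alpha(t)=(t-\alpha)_+$. In (b) let $\Omega=(0,1)$ and $\varphi_\alpha=-g_\alpha$. In both cases
\[
U(\alpha)=\sum_j\varphi_\alpha(\lambda_j)-\sum_i\varphi_\alpha(d_i),\qquad\alpha\in\Omega,
\]
is nonnegative and piecewise linear with integer slopes. Its slope changes at $\alpha$ by
\[
\#\{j:\lambda_j=\alpha\}-\#\{i:d_i=\alpha\}.
\]

{\bf Step 1.} We find a unit vector $e_1$ of value $d_1$ such that the compression of $A$ to $e_1^\perp$ and the sequence $(d_2,d_3,\ldots)$ again satisfy the hypotheses. If $d_1$ is an eigenvalue, we take an eigenvector, and $U$ does not change.

Otherwise there are eigenvalues $a<d_1<b$ with no eigenvalue in $(a,b)$. Indeed, $0<d_1\le\|A\|$, both $0$ and $\|A\|$ are eigenvalues, and $\bl$ does not accumulate in $\Omega$. Choose $e_1$ of value $d_1$ in a plane spanned by an eigenvector for $a$ and an eigenvector for $b$. The compression of $A$ to $e_1^\perp$ is diagonalizable. Its eigenvalue list is $\bl$ with one copy each of $a$ and $b$ replaced by the single term $c=a+b-d_1$.

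On $[a,b]$ the function $\varphi_\alpha(t)$ differs from $(\alpha-t)_+$ by an affine function of $t$, and $a+b=c+d_1$. Hence $U$ is replaced by $U-\tau$, where
\[
\tau(\alpha)=(\alpha-a)_++(\alpha-b)_+-(\alpha-c)_+-(\alpha-d_1)_+.
\]
The slopes remain integers, so we only have to check that $U\ge\tau$. Outside $(a,b)$ we have $\tau=0$. For $\alpha\in(a,b)$ the required inequality reads
\begin{equation}\label{V}
V(\alpha):=U(\alpha)+(\alpha-d_1)_+\ge\min(\alpha-a,\,b-d_1).
\end{equation}
Since $(a,b)$ contains no eigenvalue, $V$ is concave there, and it has integer slopes. If the right derivative of $V$ at $\alpha$ is at least $1$, then
\[
V(\alpha)\ge V(\beta)+\alpha-\beta\ge\alpha-\beta\qquad\text{for all }\beta\in(a,\alpha).
\]
Otherwise that derivative is at most $0$, and
\[
V(\alpha)\ge V(\beta)\ge\beta-d_1\qquad\text{for all }\beta\in(\alpha,b).
\]
Letting $\beta\to a$ or $\beta\to b$ proves \eqref{V}. Iterating this step produces an orthonormal system $(e_i)$ realizing $\bd$, which proves (a).

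{\bf Step 2.} In case (b), let $Q_n$ project onto $\{e_1,\ldots,e_n\}^\perp$ and put $A_n=Q_nAQ_n$. The hypotheses hold after $n$ steps, so by \eqref{gb},
\[
\|A_n-A_n^2\|\le2\tr g_{1/2}(A_n)\le2\sum_{i>n}g_{1/2}(d_i).
\]
The right side tends to $0$, or vanishes at the last step if $\bd$ is finite. Let $Q$ project onto the orthogonal complement of all the $e_i$. Since $A_n\to QAQ$ strongly, $QAQ$ is a projection. Hence $\ran Q$ has an orthonormal basis of vectors with values $0$ and $1$. These are eigenvectors of $A$ because $0\le A\le\Id$.
\end{proof}

We next add the trace condition to part (a). The result is the Kaftal--Weiss theorem modulo the kernel \cite{kw}.

\begin{thm}\label{kwthm}
In Lemma \ref{greedy}(a), suppose also that $\sum_id_i=\sum_j\lambda_j\in[0,\infty]$. Then $\bd$ is realized by an orthonormal system whose orthogonal complement lies in $\ker A$.
\end{thm}

\begin{proof}
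Fix a subspace $\mathcal N$ of infinite dimension and infinite codimension in $\ker A$. Apply Lemma \ref{greedy}(a) in $\mathcal N^\perp$, and extend the resulting system to an orthonormal basis of $\mathcal N^\perp$. If $\tr A<\infty$, then the added vectors have value $0$, and we are done.

Now let $\sum_id_i=\infty$. List the basis vectors with positive value as $u_1,u_2,\ldots$, so that their values satisfy $a_1\ge a_2\ge\cdots$. This is possible because $A$ is compact. The other basis vectors lie in $\ker A$. Arrange $\bd$ in nonincreasing order. Its terms occur among the $a_j$, so $d_j\le a_j$ for all $j$, and $d_j\to0$.

We claim that $\N$ has a partition $(I_j)_{j\in\N}$ with $\sum_{i\in I_j}d_i=a_j$. Suppose that $I_1,\ldots,I_{j-1}$ have been chosen and cover $\{1,\ldots,j-1\}$. Run through the unused indices in increasing order, and put $i$ into $I_j$ whenever this keeps the sum at most $a_j$. If $j$ is unused, then it comes first and is accepted, since $d_j\le a_j$. If the final sum were $a_j-\eta$ with $\eta>0$, then every unused $i$ with $d_i\le\eta$ would have been accepted. This is impossible, since those $d_i$ have infinite sum. The claim follows.

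Choose mutually orthogonal subspaces $\mathcal N_j\subset\mathcal N$ such that $\mathcal K_j=\lspan\{u_j\}\oplus\mathcal N_j$ has dimension $\#I_j$. The compression of $A$ to $\mathcal K_j$ is $a_j$ times the projection onto $u_j$. Since $\sum_{i\in I_j}d_i/a_j=1$, the space $\mathcal K_j$ has an orthonormal basis $(e_i)_{i\in I_j}$ with $|\langle e_i,u_j\rangle|^2=d_i/a_j$. Then $(e_i)_{i\in\N}$ realizes $\bd$, and its orthogonal complement lies in $\ker A$.
\end{proof}

\section{Diagonals which fail the Blaschke condition}\label{S5}

In this section we prove the case of \cite[Theorem 1.1]{mt} that we need. It is short because exact eigenvectors are available.

\begin{thm}\label{nb}
Let $A$ be self-adjoint with $\dim\ker A=\dim\ker(A-\Id)=\infty$. Every sequence $(d_n)_{n\in\N}$ in $(0,1)$ with $\sum_n\min(d_n,1-d_n)=\infty$ is a diagonal of $A$.
\end{thm}

\begin{proof}
Suppose that $e_1,\ldots,e_{n-1}$ have been chosen, and let $v$ be any vector. Write the component of $v$ orthogonal to $e_1,\ldots,e_{n-1}$ as $rx$, where $r\ge0$ and $x$ is a unit vector orthogonal to these vectors. Let $a$ be the value of $x$. Choose a unit eigenvector $y$ orthogonal to $x,e_1,\ldots,e_{n-1}$, with eigenvalue $0$ if $a\ge d_n$ and with eigenvalue $1$ if $a<d_n$. In these two cases put $t=d_n/a$ and $t=(1-d_n)/(1-a)$, respectively. Then
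\[
e_n=\sqrt t\,x+\sqrt{1-t}\,y
\]
has value $d_n$. The squared distance from $v$ to the span of the chosen vectors drops from $r^2$ to $(1-t)r^2$, and
\[
t\ge\frac{\min(d_n,1-d_n)}{1+\|A\|}.
\]
These lower bounds have infinite sum. So from any stage, finitely many steps bring $v$ as close to the span as we like. Doing this in turn for the terms $v_k$ of a dense sequence, with tolerance $1/k$, produces an orthonormal basis.
\end{proof}

\section{A diagonal-to-diagonal result for symmetric pairs}\label{S6}

In this section we show how to delete pairs of terms from a diagonal, and then how to choose the pairs that will be added. For $\be=(\eps_k)$ we write $p\pm\be$ for the sequence $(p+\eps_k)\oplus(p-\eps_k)$.

\begin{thm}\label{pairs}
Let $p$ be an accumulation point of $\bd$, and let $\be$ be a sequence of positive numbers. If $\bd\oplus(p\pm\be)$ is a diagonal of a self-adjoint operator $A$, then $\bd$ is a diagonal of $A$ as well.
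\end{thm}

\begin{proof}
We may assume that $p=0$. Choose disjoint subsequences of $\bd$ tending to $0$, one for each $k$. After thinning, the $k$th subsequence $(c_n)_{n\ge1}$ satisfies
\[
|c_{n+1}|\le|c_n|/2\quad\text{for }n\ge0,\qquad\text{where }c_0:=\eps_k.
\]
Let $x_0,y_0,y_1,y_2,\ldots$ be the basis vectors corresponding to the terms $-c_0,c_0,c_1,c_2,\ldots$. It suffices to find an orthonormal basis $(e_n)_{n\ge1}$ of their closed span which realizes $(c_n)_{n\ge1}$. Indeed, this can be done independently for each $k$, leaving all other basis vectors as they are.

Suppose that $e_1,\ldots,e_n,x_n$ is an orthonormal basis of $\mathcal K_n=\lspan\{x_0,y_0,\ldots,y_{n-1}\}$, with values $c_1,\ldots,c_n,-c_n$. Replacing $y_n$ by $-y_n$ if necessary, we may assume that $\beta=\operatorname{Re}\langle Ax_n,y_n\rangle$ satisfies $\beta c_n\ge0$. The vector $\cos\theta\,x_n+\sin\theta\,y_n$ has value
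\[
-c_n\cos2\theta+\beta\sin2\theta.
\]
This equals $-c_n$ at $\theta=0$ and $(c_n+\sqrt3\,\beta)/2$ at $\theta=\pi/3$. Hence it equals $c_{n+1}$ for some $\theta\in[0,\pi/3]$. Put
\[
e_{n+1}=\cos\theta\,x_n+\sin\theta\,y_n,\qquad x_{n+1}=-\sin\theta\,x_n+\cos\theta\,y_n.
\]
The compression of $A$ to $\lspan\{x_n,y_n\}$ has trace zero, so $x_{n+1}$ has value $-c_{n+1}$. This completes the inductive step.

Let $v\in\mathcal K_m$ and $n\ge m$. The distance from $v$ to $\lspan\{e_1,\ldots,e_n\}$ is $|\langle v,x_n\rangle|$. Since $v\perp y_n$,
\[
|\langle v,x_{n+1}\rangle|\le\tfrac{\sqrt3}{2}\,|\langle v,x_n\rangle|.
\]
So the distance tends to $0$, and $(e_n)$ is the required basis.
\end{proof}

\begin{lem}\label{pad}
Let $W:(0,1/2)\to[0,\infty)$, and let $\delta\in[0,\infty]$ satisfy $\delta\le\liminf_{s\searrow0}W(s)$. There is a sequence $\be$ in $(0,1/2)$ such that
\[
\sum_k\eps_k=\delta\qquad\text{and}\qquad\sum_k(\eps_k-s)_+\le W(s)\quad\text{for all }s\in(0,1/2).
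\]
\end{lem}

\begin{proof}
If $\delta=0$, take the empty sequence. Otherwise write $\delta=\sum_{n=1}^\infty m_n$ with $0<m_n<\infty$. Choose $1/2>\eta_1>\eta_2>\cdots$ tending to $0$ such that $W\ge m_1+\cdots+m_n$ on $(0,\eta_n)$. Cut each $m_n$ into finitely many positive pieces of size at most $\eta_n$, and let $\be$ list all the pieces. Given $s$, let $N$ be the number of $n$ with $\eta_n>s$. Only pieces of $m_1,\ldots,m_N$ can exceed $s$, and their total is at most $W(s)$.
\end{proof}

\section{Sufficiency proof of Theorem \ref{main}}\label{S7}

In this section we combine the results of Sections \ref{S4}--\ref{S6}.

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Replacing $T$ by $T\oplus P$, we may assume that the eigenvalues $0$ and $1$ have infinite multiplicity. Split the underlying space into four mutually orthogonal reducing subspaces:
\begin{itemize}
\item $\Hil_-$ is the spectral subspace of $(-\infty,0)$, together with an infinite-dimensional part of $\ker T$;
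\item $\Hil_+$ is the spectral subspace of $(1,\infty)$, together with an infinite-dimensional part of $\ker(T-\Id)$;
\item $\Hil_0$ is the spectral subspace of $(0,1)$, together with infinite-dimensional parts of both $\ker T$ and $\ker(T-\Id)$;
\item $\Hil_*$ has an orthonormal basis of eigenvectors which realizes the terms of $\bd$ equal to $0$ or $1$.
\end{itemize}
The operators $A_-=-T|_{\Hil_-}$ and $A_+=(T-\Id)|_{\Hil_+}$ are positive and compact, with infinite-dimensional kernels. Condition \eqref{m1} is exactly the hypothesis of Lemma \ref{greedy}(a) for $A_-$ with $(-d_i)_{d_i<0}$, and for $A_+$ with $(d_i-1)_{d_i>1}$.

{\bf Case 1.} Suppose that $f_{\bd}(1/2)=\infty$. This covers (iv), and we use only \eqref{m1}. By Lemma \ref{greedy}(a), an orthonormal system in $\Hil_-\oplus\Hil_+\oplus\Hil_*$ realizes the terms of $\bd$ outside $(0,1)$. Its orthogonal complement contains $\Hil_0$, so Theorem \ref{nb} applies to the compression of $T$ to this complement. It provides a basis of the complement which realizes the remaining terms. Hence $\bd$ is a diagonal of $T$.

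{\bf Case 2.} Suppose that $f_{\bd}(1/2)<\infty$ and one of (i)--(iii) holds. By Lemma \ref{flem}(b), either $\delta^L=\infty$ and $\bd$ accumulates at $0$, or $\delta^U=\infty$ and $\bd$ accumulates at $1$. By the symmetry $t\mapsto1-t$ we may assume the former. Let $\be$ be given by Lemma \ref{pad} with $W(s)=f_{\bl}(-s)-f_{\bd}(-s)$ and $\delta=\infty$. Then $\td=\bd\oplus(0\pm\be)$ satisfies \eqref{m1} and $f_{\td}(1/2)=\infty$. By Case 1, $\td$ is a diagonal of $T$. By Theorem \ref{pairs}, so is $\bd$.

{\bf Case 3.} Suppose that (v) holds. Increase both $\delta_0$ and $\delta_1$ by $\min(\delta^L-\delta_0,\delta^U-\delta_1)$. This preserves \eqref{m2}, \eqref{m3}, and the bounds $\delta_0\le\delta^L$, $\delta_1\le\delta^U$. For the new values we have
\begin{equation}\label{trace}
f_{\bl}(0)=f_{\bd}(0)+\delta_0,\qquad f_{\bl}(1)=f_{\bd}(1)+\delta_1.
\end{equation}
Indeed, if $f_{\bl}(0)<\infty$, then \eqref{m4} and monotone convergence give $\delta_0=\delta^L=f_{\bl}(0)-f_{\bd}(0)$. If $f_{\bl}(0)=\infty$, then $f_{\bd}(0)=\infty$ because $\delta^L<\infty$. The second identity follows from \eqref{m5} in the same way.

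Guided by \eqref{j2} and \eqref{j3}, define
\[
U(\alpha)=
\begin{cases}
f_{\bl}(\alpha)-f_{\bd}(\alpha) & \alpha\notin[0,1],\\
f_{\bd}(\alpha)-f_{\bl}(\alpha)+(1-\alpha)\delta_0+\alpha\delta_1 & \alpha\in(0,1).
\end{cases}
\]
By \eqref{m1} and \eqref{m2}, $U\ge0$. By \eqref{m3} and Lemma \ref{flem}(a), the restriction of $U$ to $(0,1)$ has integer slopes and tends to $\delta_0$ at $0$ and to $\delta_1$ at $1$. So Lemma \ref{pad} applies with $W(s)=\min(U(-s),U(s))$ and $\delta=\delta_0$, giving a sequence $\be$. It also applies with $W(s)=\min(U(1-s),U(1+s))$ and $\delta=\delta_1$, giving a sequence $\be'$. Put
\[
\td=\bd\oplus(0\pm\be)\oplus(1\pm\be').
\]

By the choice of $\be$ and $\be'$, we have $f_{\td}\le f_{\bl}$ outside $[0,1]$. By \eqref{trace}, $f_{\td}=f_{\bl}$ at $0$ and at $1$. Thus Theorem \ref{kwthm} applies to $A_-$ with $(-\widetilde d_i)_{\widetilde d_i<0}$, and to $A_+$ with $(\widetilde d_i-1)_{\widetilde d_i>1}$.

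For $\alpha,\eps\in(0,1)$ we have
\[
g_\alpha(\eps)=(1-\alpha)\eps-(\eps-\alpha)_+,\qquad g_\alpha(1-\eps)=\alpha\eps-(\eps-(1-\alpha))_+.
\]
Therefore, on $(0,1)$,
\[
f_{\td}(\alpha)-f_{\bl}(\alpha)=U(\alpha)-\sum_k(\eps_k-\alpha)_+-\sum_k(\eps_k'-(1-\alpha))_+.
\]
The first sum vanishes for $\alpha\ge1/2$, the second vanishes for $\alpha\le1/2$, and each is at most $U(\alpha)$. So the right side is nonnegative, and it has integer slopes. Thus Lemma \ref{greedy}(b) applies to $T|_{\Hil_0}$ and the terms of $\td$ in $(0,1)$.

The three resulting systems and the basis of $\Hil_*$ together realize $\td$. The orthogonal complement of their closed span $\mathcal K$ is spanned by eigenvectors of $T$ with eigenvalues $0$ and $1$. Hence $\mathcal K$ reduces $T$, and $T'=T|_{\mathcal K}$ is unitarily equivalent to $T$ modulo $\{0,1\}$ and has diagonal $\td$. Since $\bd$ accumulates at $0$ and at $1$, two applications of Theorem \ref{pairs} show that $\bd$ is a diagonal of $T'$.

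Finally, \eqref{j1} gives $\tr(\eta\Id-T')_+\ge\sum_i(\eta-d_i)_+=\infty$ for every $\eta>0$. As $\sigma_{ess}(T')\subset[0,1]$, this forces $0\in\sigma_{ess}(T')$. Likewise, $1\in\sigma_{ess}(T')$.
\end{proof}

\section{Compact operators}\label{S8}

In this section we note that the same argument recovers the characterization for compact operators in \cite[Theorem 1.3]{bj1}. It is not needed for Theorem \ref{main}. We state it in terms of majorization functions, see \cite[Proposition 2.7]{bj1} for the translation into partial sums.

\begin{thm}
Let $T$ be compact and self-adjoint with eigenvalue list $\bl$, and let $\bd=(d_i)_{i\in\N}$ be a real sequence tending to $0$. For $s>0$ put
\[
U(\pm s)=\sum_j(\pm\lambda_j-s)_+-\sum_i(\pm d_i-s)_+,\qquad\sigma_\pm=\liminf_{s\searrow0}U(\pm s).
\]
Let $\mathbf 0$ be the zero operator on an infinite-dimensional space. Then $\bd$ is a diagonal of some $T'$ with $T'\oplus\mathbf 0\cong T\oplus\mathbf 0$ if and only if $U\ge0$ and, for each choice of sign,
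\[
\sum_i(\pm d_i)_+<\infty\implies\sigma_\pm\le\sigma_\mp.
\]
\end{thm}

\begin{proof}
Suppose that $\bd$ is a diagonal of $T'$. By \eqref{j1}, $U$ agrees away from $0$ with the function of Lemma \ref{jensen} for $T'$. Hence $U\ge0$, and the value $U(0)$ of that function is at most $\min(\sigma_+,\sigma_-)$. If $\sum_i(\pm d_i)_+<\infty$, then $\sigma_\pm=U(0)$ by \eqref{j1} and monotone convergence.

Conversely, apply Lemma \ref{pad} with $W(s)=\min(U(s),U(-s))$ and $\delta=\min(\sigma_+,\sigma_-)$, and put $\td=\bd\oplus(0\pm\be)$. For each sign, $\sum_i(\pm\widetilde d_i)_+=\sum_j(\pm\lambda_j)_+$. Indeed, if $\sum_i(\pm d_i)_+=\infty$, then both sides are infinite, and otherwise $\delta=\sigma_\pm$. Apply Theorem \ref{kwthm} to the positive and negative parts of $T\oplus\mathbf 0$, each taken with an infinite-dimensional part of the kernel, and use further kernel vectors for the zero terms. This gives an operator $T'$ with $T'\oplus\mathbf 0\cong T\oplus\mathbf 0$ and diagonal $\td$. Theorem \ref{pairs} removes the pairs.
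\end{proof}

\end{document}
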